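\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hess}{\nabla^2\!}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\md}{md}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Global triangle comparison for space-times]{Global triangle comparison for space-times and semi-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper proves global comparison theorems for geodesic triangles whose sides have arbitrary causal types. The curvature bounds are those of Andersson and Howard, for which Alexander and Bishop proved comparison in normal neighborhoods. We show that Toponogov's theorem holds in every geodesically complete, globally hyperbolic space-time with a lower curvature bound. In arbitrary signature, both lower and upper bounds globalize in the presence of a suitable convex function. Conjugate points are allowed. As applications we obtain a global CAT(0) inequality for space-times, and a diameter bound and a Grove--Shiohama sphere theorem for positively curved space-times without null rays.
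\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the passage from curvature bounds to global distance estimates in space-times and semi-Riemannian manifolds. In Riemannian geometry this passage is made by Toponogov's theorem for lower bounds, and by the Cartan--Hadamard theorem for upper bounds. We prove theorems of both kinds, with no restriction on the causal type of the geodesics.

The bounds in question are the conditions $\Rc\ge\kappa$ and $\Rc\le\kappa$ of Andersson and Howard \cite{ah}. Alexander and Bishop proved that they are equivalent to comparisons of signed lengths for geodesic triangles in normal neighborhoods \cite{ab}. They suggested the infimum of the energies of all connecting geodesics as a global substitute for squared distance, and they listed global comparison theorems among their longer-term goals. Alexander and Karr \cite{ak} used convex functions to prove geodesic connectedness of timelike strictly convex hypersurfaces, which satisfy $\Rc\ge0$. They asked whether space-times with $\Rc$ bounds have a structure theory like that of Riemannian comparison geometry \cite[Remark 2.5]{ak}. In \cite{ak2} they obtained space-time convex functions from upper bounds, on domains where the exponential map is a diffeomorphism.

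The global comparison theorems we know of in the literature concern causally related points. Harris proved a Toponogov theorem for timelike triangles \cite{harris}. In the Lorentzian length spaces of Kunzinger and S\"amann \cite{ks}, lower timelike bounds are globalized in \cite{bhnr}, and upper ones in \cite{bnr,eg}. All of these rest on the fact that causal geodesics locally maximize length. In dimension at least $3$ a spacelike geodesic neither maximizes nor minimizes, and its index and coindex for the energy are both infinite. As is pointed out in \cite[\S1.2]{ab}, this rules out the usual proofs. It is not even clear that the least energy is continuous, since a geodesic of least energy might disappear at a fold of the exponential map.

We show that the curvature bound prevents this, and that least energy obeys the same inequalities as squared Riemannian distance. The proof considers a first pair of points at which comparison fails. Near one of the two points we solve a finite-dimensional saddle problem, maximizing in timelike and minimizing in spacelike directions. The key fact is that the gradients defined by two geodesics of least energy differ by a \emph{spacelike} vector. This forces the solution of the saddle problem to be an unbroken geodesic. Convex functions are used to give a meaning to ``first''.

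Arguing at a first failure is standard in Alexandrov geometry \cite{bgp}. Saddle point methods for Lorentzian geodesics are due to Benci, Fortunato, Masiello and others \cite{bfm}. Our local step is modeled on the minimax solutions of nonconvex Hamilton--Jacobi equations \cite{chaperon,wei}, whose behavior on semiconcave data was studied by Bernard \cite{bernard}.

\section{Results}

Background on semi-Riemannian geometry and causality may be found in \cite{bee,oneill}. Manifolds are smooth and connected. Geodesic segments are parametrized by $[0,1]$, and \emph{spacelike} means of strictly positive square.

\begin{definition}
A semi-Riemannian manifold satisfies $\Rc\ge\kappa$ if
\[
\langle R(v,w)w,v\rangle\ge\kappa\bigl(\langle v,v\rangle\langle w,w\rangle-\langle v,w\rangle^2\bigr)
\]
for all tangent vectors $v,w$ at each point. The sign of $R$ is chosen so that equality means constant curvature $\kappa$. The reverse inequality is written $\Rc\le\kappa$.
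\end{definition}

\begin{definition}
The \emph{energy} of a geodesic $\sigma$ is $e(\sigma)=\langle\sigma',\sigma'\rangle$. Let $E(q,x)$ be the infimum of the energies of the geodesics from $q$ to $x$, with $E=\infty$ if there are none. A geodesic that attains the infimum is \emph{minimal}.
\end{definition}

Fix $\kappa$. Put $e_\kappa=\pi^2/\kappa$ if $\kappa>0$, and $e_\kappa=\infty$ otherwise. When $\kappa<0$ we always impose the size bound that timelike geodesics have length less than $\pi/\sqrt{-\kappa}$. Set
\[
\Omega=\{(q,x):E(q,x)<e_\kappa\},\qquad \Omega_q=\{x:(q,x)\in\Omega\}.
\]
As in \cite{ab}, the \emph{modified distance} on $\Omega$ is $h=\mu\circ E$, where
\[
\mu(e)=\frac{1-\cos\sqrt{\kappa e}}{\kappa}\quad(\kappa\ne0),\qquad \mu(e)=\frac e2\quad(\kappa=0).
\]
We write $h_q=h(q,\cdot)$.

\begin{definition}\label{def:global}
$M$ satisfies \emph{global comparison} for $\kappa$ if the following hold.
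\begin{enumerate}
\item $\Omega$ is open, $E$ is continuous on $\Omega$, and each pair in $\Omega$ is joined by a minimal geodesic. If $\kappa\le0$ then $\Omega=M\times M$. If $\kappa>0$ then $E$ tends to $e_\kappa$ at the boundary of $\Omega$.
\item For every $q$, the function $u=h_q$ satisfies
\begin{equation}\label{eq:main}
(u\circ\gamma)''+\kappa\,e(\gamma)\,u\circ\gamma\le e(\gamma)
\end{equation}
in the sense of distributions along every geodesic $\gamma$ in $\Omega_q$.
\end{enumerate}
\end{definition}

\begin{remark}
Equality holds in \eqref{eq:main} in the model spaces of curvature $\kappa$. So (2) says that the signed distance from a vertex of a geodesic triangle to a point of the opposite side is at least what it is in the model triangle, under the size bounds of \cite{ab}. For $\kappa=0$ it says that
\begin{equation}\label{eq:flat}
E(q,\gamma(t))\ge(1-t)\,E(q,\gamma(0))+t\,E(q,\gamma(1))-t(1-t)\,e(\gamma)
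\end{equation}
for every point $q$, every geodesic $\gamma$ and $0\le t\le1$. The hinge comparison also follows; see \eqref{eq:hinge} and Lemma \ref{lem:minimal}.
\end{remark}

Our main result is Toponogov's theorem for space-times.

\begin{thm}\label{thm:toponogov}
Let $M$ be a geodesically complete, globally hyperbolic space-time with $\Rc\ge\kappa$, where $\kappa\ge0$. Then $M$ satisfies global comparison for $\kappa$.
\end{thm}

The condition $\kappa\ge0$ loses nothing. For $\kappa<0$ the timelike diameter would be finite \cite[\S11.1]{bee}, which is incompatible with completeness.

In arbitrary signature, completeness and global hyperbolicity can be replaced by a convex function, as in \cite{ak}.

\begin{thm}\label{thm:convex}
Let $M$ be a semi-Riemannian manifold with $\Rc\ge\kappa$ in which every nonconstant geodesic loop is spacelike. Suppose $M$ carries a smooth, proper, nonnegative convex function $f$ such that $\hess f(v,v)>0$ for all $v\ne0$ with $\langle v,v\rangle\le0$. Then $M$ satisfies global comparison for $\kappa$.
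\end{thm}

\begin{remark}
The condition on loops makes $E$ agree near the diagonal with the energy of short geodesics. A metric $g$ satisfies $\Rc\le\kappa$ exactly when $-g$ satisfies $\Rc\ge-\kappa$. Hence Theorem \ref{thm:convex} also globalizes upper bounds, with greatest energy in place of least energy. For definite metrics it gives both Toponogov's theorem for compact manifolds and the CAT(0) inequality for Hadamard manifolds.
\end{remark}

\begin{example}
A timelike convex hypersurface of Minkowski space with definite second fundamental form is causal, satisfies $\Rc\ge0$, and carries a proper nonnegative strictly convex function \cite[\S6]{ak}. So it satisfies \eqref{eq:flat}, whether or not it is complete.
\end{example}

A space-time is \emph{future one-connected} if any two future timelike curves with the same endpoints are homotopic through such curves. This is the topological hypothesis of the timelike Cartan--Hadamard theorem \cite[\S11.3]{bee}. A \emph{diamond} is a set $I^+(a)\cap I^-(b)$ with $a\ll b$.

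\begin{cor}\label{cor:hadamard}
Let $M$ be a future one-connected, globally hyperbolic space-time with $\Rc\le0$, and let $D$ be a diamond. Among the geodesics in $D$ joining two given points $q,x$, there is one of greatest energy $\overline E(q,x)$. The function $\overline E$ is continuous, and
\[
\overline E(q,\gamma(t))\le(1-t)\,\overline E(q,\gamma(0))+t\,\overline E(q,\gamma(1))-t(1-t)\,e(\gamma)
\]
for every point $q$ and geodesic $\gamma$ in $D$. If every compact set lies in a diamond, the same holds with $D=M$.
\end{cor}

In the last case, each function $\frac12\overline E(q,\cdot)$ satisfies the space-time convexity inequality $\hess u\ge g$ of Gibbons and Ishibashi \cite{gi}, in the weak sense, on all of $M$.

\begin{example}
The metric $-dt^2+(1+t^2)\,dx^2$ on $\R^2$ satisfies all the hypotheses of Corollary \ref{cor:hadamard}. The geodesic $t=0$ has conjugate points. So, unlike its Riemannian counterpart, the corollary cannot be proved by showing that $M$ is a normal neighborhood.
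\end{example}

Finally we apply Theorem \ref{thm:toponogov} to geodesic connectedness and to topology. A \emph{null ray} from $q$ is an inextendible null geodesic that starts at $q$ and never meets $I^+(q)\cup I^-(q)$.

\begin{thm}\label{thm:sphere}
Let $M$ be a geodesically complete, globally hyperbolic space-time of dimension $n\ge3$, with $\Rc\ge1$ and with no null rays.
\begin{enumerate}
\item Any two points are joined by a geodesic that is causal, or spacelike of length at most $\pi$.
\item If $n\ge4$ and $E(p,q)>\pi^2/4$ for some $p,q$, then the Cauchy hypersurfaces of $M$ are homeomorphic to the sphere $S^{n-1}$.
\end{enumerate}
\end{thm}

For products $-dt^2+g_N$ with $N$ compact, part (2) is the sphere theorem of Grove and Shiohama \cite{gs}. The appendix shows that both constants are sharp, and discusses the other hypotheses.

\section{Concave functions and minimal geodesics}\label{sec:minimal}

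In this section and the next, $M$ satisfies $\Rc\ge\kappa$. The symbol $|\cdot|$ denotes a coordinate norm or an auxiliary Riemannian norm.

Given an energy $e$ with $\kappa e<\pi^2$, let $\sn$ and $\cs$ solve $y''+\kappa ey=0$ with $\sn(0)=\cs'(0)=0$ and $\sn'(0)=\cs(0)=1$. Put $\md(t)=\mu(t^2e)$. Then $\sn>0$ on $(0,1]$, and
\[
\md''+\kappa e\md=e,\qquad \md'=e\sn,\qquad \cs=1-\kappa\md,\qquad \frac{\partial}{\partial e}\md(t)=\frac{t\sn(t)}2 .
\]
If $k$ is continuous on $[0,1]$ and $k''+\kappa ek\le0$, Sturm comparison gives
\begin{gather}
\sn(1)\,k(t)\ge\sn(1-t)\,k(0)+\sn(t)\,k(1),\label{eq:chord}\\
k(t)\le k(0)\cs(t)+k'(0^+)\sn(t).\label{eq:tangent}
\end{gather}

A function is \emph{semiconcave} if in local coordinates it is the sum of a concave function and a smooth one. We regard its supergradients at $x$ as tangent vectors, by means of the metric, and write $\partial u(x)$ for the set of them. This set is compact, depends upper semicontinuously on $x$, and is the convex hull of the limits of gradients at nearby points of differentiability. The derivative of $u$ in the direction $X$ is $\min\{\langle\xi,X\rangle:\xi\in\partial u(x)\}$. See \cite[Ch.~3]{cs}.

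A continuous function with $(u\circ\gamma)''\le C|\gamma'|^2$ along geodesics is semiconcave. Indeed, locally it differs from a geodesically concave function by a smooth one, so it is locally Lipschitz. Moreover geodesic and coordinate midpoints differ by a term of second order. The semiconcavity constant in a given chart depends only on $C$ and the Lipschitz constant.

Suppose $u$ is continuous and satisfies \eqref{eq:main} on an open set, and let $\xi\in\partial u(x)$. If the geodesic $t\mapsto\exp_xtX$ lies in that set and its energy $e$ satisfies $\kappa e<\pi^2$, then \eqref{eq:tangent} gives
\begin{equation}\label{eq:hinge}
u(\exp_xX)\le\md(1)+u(x)\cs(1)+\langle\xi,X\rangle\sn(1).
\end{equation}
The right side defines a smooth function near $x$, the \emph{hinge function} of $\xi$. At $x$ it has value $u(x)$, gradient $\xi$ and Hessian $(1-\kappa u(x))\,g$.

We shall prove a form of \eqref{eq:main} in which both endpoints move. Let $Q$ be the model space with the signature of $M$. It is a semi-Euclidean space if $\kappa=0$, and a quadric $\langle a,a\rangle=1/\kappa$ otherwise. A geodesic of energy $e$ from $a$ to $b$ in $Q$ has $\mu(e)=\frac12\langle a-b,a-b\rangle$. Given a geodesic $\sigma$ from $q$ to $x$ in $M$, choose a geodesic $\tilde\sigma$ in $Q$ and parallel isometries $T_{\sigma(t)}M\to T_{\tilde\sigma(t)}Q$, written $X\mapsto\tilde X$, that carry $\sigma'$ to $\tilde\sigma'$. For $X\in T_qM$ and $Y\in T_xM$ put
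\[
\phi_\sigma(X,Y)=\tfrac12\langle\exp\tilde X-\exp\tilde Y,\ \exp\tilde X-\exp\tilde Y\rangle .
\]

\begin{definition}
A pair in $\Omega$ is \emph{regular} if it has a neighborhood in $M\times M$, contained in $\Omega$, on which $h$ is continuous and each pair $(q,x)$ is joined by a minimal geodesic $\sigma$ with
\begin{equation}\label{eq:jet}
h(\exp_qX,\exp_xY)\le\phi_\sigma(X,Y)+o(|X|^2+|Y|^2).
\end{equation}
A pair $(q,x)\in\Omega$ is \emph{fully regular} if $(q,\sigma(t))$ is regular for every minimal geodesic $\sigma$ from $q$ to $x$ and every $t\in[0,1]$.
\end{definition}

Regularity is an open and symmetric condition. Taking $X=0$ in \eqref{eq:jet} gives upper barriers, which show that $h_q$ satisfies \eqref{eq:main} on the set of $x$ for which $(q,x)$ is regular.

For the rest of this section and the next we assume:
\begin{enumerate}
\item[(C)] A sequence of geodesics with convergent endpoints and $\limsup e<e_\kappa$ has a convergent subsequence.
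\item[(L)] Every nonconstant geodesic loop is spacelike.
\end{enumerate}
By (C), each pair in $\Omega$ is joined by a minimal geodesic, the sets $\{E\le c\}$ are closed for $c<e_\kappa$, and full regularity is an open condition.

The next lemma is a two-ended version of the local theorem of \cite{ab}.

\begin{lem}\label{lem:diagonal}
Near the diagonal, $h$ is smooth and all pairs are regular.
\end{lem}

\begin{proof}
Minimal geodesics between sufficiently close points are the short ones. Otherwise (C) would give a nonconstant loop of energy $\le0$, contrary to (L).

So let $\sigma$ be short. The differential of $E$ agrees with that in the model. The Hessian of $\frac12E$ at $(X,Y)$ is the critical value of
\[
I(V)=\int_0^1\langle V',V'\rangle-\langle R(V,\sigma')\sigma',V\rangle
\]
on fields with end values $X,Y$. Replace $R$ by $R_\kappa+s(R-R_\kappa)$, where $R_\kappa$ is the model tensor and $0\le s\le1$. Since $\sigma$ is short, there is a unique critical field $J_s$, smooth in $s$. The derivative of the critical value with respect to $s$ is $-\int\langle(R-R_\kappa)(J_s,\sigma')\sigma',J_s\rangle\le0$. So the Hessian of $E$ is at most that in the model. As $\mu'>0$, this gives \eqref{eq:jet}.
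\end{proof}

For a minimal geodesic $\sigma$ from $q$ to $x\in\Omega_q$, put $\xi_\sigma=\sn(1)\,\sigma'(1)$. Then
\begin{equation}\label{eq:eikonal}
\langle\xi_\sigma,\xi_\sigma\rangle=2h_q(x)-\kappa h_q(x)^2 .
\end{equation}

\begin{lem}\label{lem:minimal}
Let $(q,x)\in\Omega$, and let $\sigma$ be a minimal geodesic from $q$ to $x$.
\begin{enumerate}
\item Suppose $(q,\sigma(t))$ is regular for $0\le t<1$. Then for these $t$ we have $h_q(\sigma(t))=\md(t)$, and $h_q$ is differentiable at $\sigma(t)$ with gradient $\sn(t)\,\sigma'(t)$.
\item Suppose $(q,x)$ is fully regular. Then $\partial h_q(x)$ is the convex hull of the vectors $\xi_\tau$, where $\tau$ runs over the minimal geodesics from $q$ to $x$. If $\tau\ne\sigma$, then $\xi_\tau-\xi_\sigma$ is spacelike.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The function $k=h_q\circ\sigma-\md$ is nonpositive, vanishes at $0$, and satisfies $k''+\kappa ek\le0$ on $[0,1)$. By \eqref{eq:chord}, $\sn(t_1)k(t)\ge\sn(t)k(t_1)$ for $t<t_1<1$. Lower semicontinuity of $E$ gives $\liminf_{t_1\to1}k(t_1)\ge0$. Hence $k=0$.

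Fix $t>0$. Replacing $\sigma$ by an initial segment, we may assume that $(q,x)$ is regular and that $\sigma|[t,1]$ is short. For $y$ near $\sigma(t)$, let $\gamma$ be the geodesic near $\sigma$ with $\gamma(t)=y$ and $\gamma(1)=x$. Let $e_y$ be its energy. By Lemma \ref{lem:diagonal}, $h_q(\gamma(0))=O(|y-\sigma(t)|^2)$. So \eqref{eq:chord} along $\gamma$ gives
\[
h_q(y)\ge\mu(t^2e_y)+\frac{\sn(t)}{\sn(1)}\bigl(\mu(e)-\mu(e_y)\bigr)+O(|y-\sigma(t)|^2).
\]
The derivative of the right side with respect to $e_y$ is $-(1-t)\sn(t)/2$, and the gradient of $e_y$ at $\sigma(t)$ is $-2\sigma'(t)/(1-t)$. Thus the semiconcave function $h_q$ is touched from below by a function with gradient $\sn(t)\sigma'(t)$. This proves (1).

(2) Letting $t\to1$ in (1) shows that each $\xi_\tau$ is a supergradient. The same holds at nearby points, so the gradient at a nearby point of differentiability has this form. By (C), so does every limit of such gradients. This proves the first assertion.

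Apply \eqref{eq:hinge} with $\xi=\xi_\tau$ and $X=-\sigma'(1)$. Since $h_q(q)=0$, we obtain
\[
\langle\xi_\tau,\xi_\sigma\rangle\le2h_q(x)-\kappa h_q(x)^2 .
\]
By \eqref{eq:eikonal}, it remains to show that equality implies $\tau=\sigma$. In that case the hinge functions of $\xi_\tau$ and $\xi_\sigma$ agree along $\sigma$, where the latter equals $h_q$. So the hinge function of $\xi_\tau$ touches $h_q$ from above at $\sigma(t)$ for $t$ near $1$. By (1) its gradient there is $\sn(t)\sigma'(t)$. Letting $t\to1$ gives $\xi_\tau=\xi_\sigma$, so $\tau=\sigma$.
\end{proof}

\begin{lem}\label{lem:suffices}
If every pair in $\Omega$ is regular, then $M$ satisfies global comparison.
\end{lem}

\begin{proof}
It remains only to show that $\Omega_q=M$ when $\kappa\le0$. Along a geodesic starting in $\Omega_q$, inequality \eqref{eq:hinge} bounds $h_q$ above for as long as the geodesic stays in $\Omega_q$. Since the sublevel sets of $E$ are closed, the geodesic never leaves $\Omega_q$. Any point is reached from $q$ by a broken geodesic.
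\end{proof}

\section{Saddle points and regularity}\label{sec:saddle}

The following proposition carries regularity across a barrier that minimal geodesics cross transversely. Both globalization theorems will be reduced to it.

\begin{prop}\label{prop:step}
Let $(q_0,x_0)\in\Omega$. Let $\psi$ be a semiconcave function near $x_0$ with $\psi(x_0)=h(q_0,x_0)$. Suppose:
\begin{enumerate}
\item $(q_0,y)$ is regular for all $y\in\Omega_{q_0}$ near $x_0$ with $h(q_0,y)<\psi(y)$.
\end{enumerate}
Suppose also that for each minimal geodesic $\sigma$ from $q_0$ to $x_0$:
\begin{enumerate}
\setcounter{enumi}{1}
\item $(q_0,\sigma(t))$ is regular for $0\le t<1$;
\item $\psi(\sigma(t))-\md(t)\ge c\,(1-t)$ for some $c>0$ and all $t<1$ near $1$.
\end{enumerate}
Then $(q_0,x_0)$ is regular.
\end{prop}

\begin{proof}
\setcounter{claim}{0}
By Lemma \ref{lem:diagonal} we may assume $q_0\ne x_0$. Write $u=h_{q_0}$, with $u=\infty$ outside $\Omega_{q_0}$. Put $u_0=u(x_0)$ and $\lambda=2u_0-\kappa u_0^2$. We work in a small neighborhood of $x_0$, in which $\mathcal O=\{u<\psi\}$ is open by (1).

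Let $\Gamma$ be the compact set of minimal geodesics from $q_0$ to $x_0$, and let $\Xi$ be the convex hull of $\{\xi_\sigma:\sigma\in\Gamma\}$. By (3), $\langle\zeta,\sigma'(1)\rangle<\md'(1)$ for $\zeta\in\partial\psi(x_0)$ and $\sigma\in\Gamma$. Multiplying by $\sn(1)$ and taking convex combinations, we get
\begin{equation}\label{eq:outflow}
\langle\zeta,\xi\rangle<\lambda\qquad\text{for all }\zeta\in\partial\psi(x_0),\ \xi\in\Xi .
\end{equation}
Note also that by (3), each $\sigma\in\Gamma$ lies in $\mathcal O$ just before it reaches $x_0$.

\begin{claim}\label{cl:full}
If $y\in\mathcal O$ is close to $x_0$, then $(q_0,y)$ is fully regular. As $y\to x_0$ in $\mathcal O$, all limits of elements of $\partial u(y)$ lie in $\Xi$.
\end{claim}

By (C), a minimal geodesic $\tau$ from $q_0$ to $y$ is close to a member of $\Gamma$. Consider the Lipschitz function $\md-\psi\circ\tau$, with $\md$ taken for the energy of $\tau$. By \eqref{eq:outflow} and upper semicontinuity of $\partial\psi$, it is increasing on an interval $[t_1,1]$ independent of $\tau$. It is negative at $1$, so $\tau([t_1,1])\subset\mathcal O$. For $t\le t_1$, the pair $(q_0,\tau(t))$ is regular by (2) and openness. The second assertion now follows from Lemma \ref{lem:minimal}(2).

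\begin{claim}\label{cl:extend}
Near $x_0$ there is a semiconcave function $\bar u\ge\min(u,\psi)$ such that $\bar u=u$ on $\mathcal O\cup\{x_0\}$ and $\partial\bar u(x_0)\subset\Xi$.
\end{claim}

The function $v=\min(u,\psi)$ is continuous, because $u$ is continuous on $\mathcal O$ and has closed sublevel sets. It satisfies \eqref{eq:main} on $\mathcal O$, and elsewhere $\psi$ is an upper barrier. So $v$ is semiconcave. In coordinates, for $y\in\mathcal O$ and $\xi\in\partial u(y)$, consider the paraboloid
\[
z\mapsto u(y)+\langle\xi,z-y\rangle_y+C|z-y|^2 .
\]
For large $C$ it is at least $v(z)+|z-y|^2$. Let $\bar u$ be the infimum of these paraboloids. It is semiconcave and at least $v$, and it equals $v$ on the closure of $\mathcal O$. Paraboloids that nearly attain the infimum at $x_0$ have $y$ near $x_0$. So Claim \ref{cl:full} gives $\partial\bar u(x_0)\subset\Xi$.

\medskip
Now we set up the saddle problem. Let $\eps>0$ be small. For a geodesic $\sigma$ with energy near $E(q_0,x_0)$, there is a unique $t$ near $1$ with $\eps\sn(t)=\sn(1-t)$. Call $\sigma(t)$ the \emph{balance point} of $\sigma$. For this $t$,
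\begin{equation}\label{eq:balance}
\Theta\bigl(\eps\md(t)+\md(1-t)\bigr)=\md(1),\qquad\text{where }\ \Theta(s)=\frac{(1+\eps)s-\kappa s^2/2}{\eps}.
\end{equation}
This is immediate for $\kappa=0$. Otherwise it follows from the addition formulas, which give $(\eps\cs(t)+\cs(1-t))^2=1+\eps^2+2\eps\cs(1)$. The function $\Theta$ is increasing on a neighborhood of $0$ independent of $\eps$.

Take coordinates $z=(z^+,z^-)$ centered at $x_0$, in which the metric at $x_0$ is $|dz^+|^2-|dz^-|^2$. Call the sets $z^+=\text{const}$ \emph{slices}. On a small product of closed balls, put
\[
G(z)=\eps\,\bar u(z)+h(z,x_0).
\]
For small $\eps$, the function $G-|z^+|^2$ is strictly concave. So $G$ has a unique maximum point on each slice, and this point varies continuously. Call it a \emph{saddle point} if the maximum value is least among all slices. As $\eps\to0$, the saddle points tend to $x_0$.

At a saddle point $y$ we have $0\in\partial G(y)$. Indeed, maximality on the slice gives a supergradient that annihilates the slice. As a covector it is a linear form $\alpha$ in $z^+$, and
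\[
G(z)\le G(y)+\alpha(z^+-y^+)+|z^+-y^+|^2 .
\]
Minimality among slices then forces $\alpha=0$.

\begin{claim}\label{cl:inside}
For small $\eps$, every saddle point $y$ lies in $\mathcal O$ and satisfies $\Theta(G(y))\le u_0$.
\end{claim}

By Lemma \ref{lem:minimal}(1), the balance point of any $\sigma\in\Gamma$ is a critical point of $G$, hence the maximum point of its slice. By \eqref{eq:balance}, $\Theta(G)=u_0$ there. This proves the inequality.

Now let $\eps\to0$ along a sequence, with saddle points $y$. From $0\in\partial G(y)$ we get, along a subsequence, $y=-\eps\xi+o(\eps)$. Here $\xi$ is a limit of elements of $\partial\bar u(y)$, so $\xi\in\partial\bar u(x_0)\subset\Xi$. The supergradient inequalities at $y$ and at $x_0$ together give
\[
\bar u(y)=u_0-\eps\langle\xi,\xi\rangle+o(\eps).
\]
Since $h(y,x_0)=\frac12\eps^2\langle\xi,\xi\rangle+o(\eps^2)$, it follows that
\[
\Theta(G(y))=u_0+\tfrac12\eps\bigl(\lambda-\langle\xi,\xi\rangle\bigr)+o(\eps).
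\]
Hence $\langle\xi,\xi\rangle\ge\lambda$. On the other hand,
\[
\psi(y)=u_0-\eps\max\{\langle\zeta,\xi\rangle:\zeta\in\partial\psi(x_0)\}+o(\eps).
\]
By \eqref{eq:outflow}, $\bar u(y)<\psi(y)$ eventually. Since $\bar u\ge\min(u,\psi)$, this gives $y\in\mathcal O$.

\medskip
Fix a small $\eps$. Choose a compact set $N\subset\mathcal O$ as follows. Take a small compact neighborhood of the set of slices that contain saddle points, and in each of these slices take a ball of small fixed radius about the maximum point of $G$. For $(q,x)$ near $(q_0,x_0)$, the pairs in $\{q\}\times N$ are fully regular, and
\[
G_{q,x}(z)=\eps\,h(q,z)+h(z,x)
\]
is uniformly close to $G$ on $N$. The supergradients of $h_q$ on $N$ are close to $\Xi$, so its semiconcavity constant there is bounded independently of $\eps$. We may therefore assume that $G_{q,x}-|z^+|^2$ is locally strictly concave. The saddle points $y$ of $G_{q,x}$ on $N$ are then interior, and $0\in\partial G_{q,x}(y)$ as before. Define
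\[
\hat h(q,x)=\Theta\Bigl(\min_{z^+}\max_{z^-}G_{q,x}\Bigr),
\]
with the extrema taken over $N$. This is a continuous function, and $\hat h(q_0,x_0)\le u_0$. We shall show that $\hat h$ satisfies \eqref{eq:jet} and equals $h$.

\begin{claim}\label{cl:unique}
If $y$ is a saddle point of $G_{q,x}$, there is only one minimal geodesic from $q$ to $y$.
\end{claim}

For each minimal geodesic $\tau_i$ from $q$ to $y$, let $\ell_i$ be the hinge function of $\xi_{\tau_i}$, and put $G_i=\eps\ell_i+h_x$. Then $G_i$ touches $G_{q,x}$ from above at $y$. Its Hessian there is at most $\beta g$, where $\beta=1+\eps-\kappa G_{q,x}(y)>0$. By Lemma \ref{lem:minimal}(2), some finite convex combination $\bar G=\sum\theta_iG_i$ is critical at $y$. Say $\theta_1>0$.

Suppose there is another minimal geodesic $\tau_2$, whose weight may be zero. Near $y$,
\begin{equation}\label{eq:crease}
G_{q,x}\le\bar G+\theta_1\min(0,\,G_2-G_1).
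\end{equation}
By Lemma \ref{lem:minimal}(2), the gradient $\nu$ of $G_2-G_1$ at $y$ is spacelike. The tangent space $V$ of the slice at $y$ is a maximal negative definite subspace. Write $\nu=\nu^++\nu^-$ with $\nu^+\perp V$ and $\nu^-\in V$. In the norms $\|\cdot\|$ that the metric defines on $V^\perp$ and $V$, we have $\|\nu^+\|>\|\nu^-\|$.

Consider the nonzero vectors $Z=-s\nu^++T$ with $s\ge0$ and $T\in V$. If $\langle\nu,Z\rangle\ge0$, then $s\|\nu^+\|^2\le\|\nu^-\|\,\|T\|$, so $s\|\nu^+\|<\|T\|$ and $Z$ is timelike. Thus in each of these directions, either the last term of \eqref{eq:crease} decreases to first order, or $\bar G$ decreases to second order. The set of directions is compact, so $G_{q,x}(y+Z)<G_{q,x}(y)$ for all small such $Z$. These points fill a neighborhood of $y$ in the union of the slices through $y-s\nu^+$, $s\ge0$. For small $s>0$ the maximum on such a slice is attained near $y$, so it is less than $G_{q,x}(y)$. This contradicts the choice of $y$.

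\begin{claim}\label{cl:jet}
There is a geodesic $\sigma$ from $q$ to $x$ with $\mu(e(\sigma))=\hat h(q,x)$, for which \eqref{eq:jet} holds with $\hat h$ in place of $h$. In particular $h\le\hat h$, and $\hat h(q,\cdot)$ satisfies \eqref{eq:main}.
\end{claim}

Let $\sigma_1$ be the minimal geodesic from $q$ to a saddle point $y$, and let $\sigma_2$ be the short geodesic from $y$ to $x$. By Claim \ref{cl:unique}, the condition $0\in\partial G_{q,x}(y)$ reads $\eps\xi_{\sigma_1}+\nabla h_x(y)=0$. This says that $\sigma_1$ and $\sigma_2$ form an unbroken geodesic $\sigma$ whose balance point is $y$. Its energy is near $E(q_0,x_0)$, and \eqref{eq:balance} gives $\mu(e(\sigma))=\hat h(q,x)$.

The pair $(q,y)$ is regular, so by uniqueness \eqref{eq:jet} holds for $\sigma_1$. It also holds for $\sigma_2$. With $q'=\exp_qX$ and $x'=\exp_xY$, we get
\begin{gather*}
G_{q',x'}(\exp_yZ)\le\tilde G(Z)+o(|X|^2+|Y|^2+|Z|^2),\\
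\text{where}\quad\tilde G(Z)=\eps\,\phi_{\sigma_1}(X,Z)+\phi_{\sigma_2}(Z,Y).
\end{gather*}
Here $\tilde G$ is the analogue of $G_{q',x'}$ in the model space. The geodesic $\tilde\sigma$ has no conjugate points, so a nearby geodesic joins $\exp\tilde X$ to $\exp\tilde Y$. Its balance point gives a critical point $Z_*=O(|X|+|Y|)$ of $\tilde G$, and $\Theta(\tilde G(Z_*))=\phi_\sigma(X,Y)$ by \eqref{eq:balance}.

The Hessian of $\tilde G$ is close to $\beta g$. So near $y$, on the slice through $\exp_yZ_*$, we have $\tilde G(Z)\le\tilde G(Z_*)-c|Z-Z_*|^2$ with $c>0$. The maximum point of $G_{q',x'}$ on this slice tends to $y$ as $X,Y\to0$. Hence the maximum is at most $\tilde G(Z_*)+o(|X|^2+|Y|^2)$. Applying $\Theta$ proves the claim.

\begin{claim}\label{cl:equal}
$h=\hat h$ near $(q_0,x_0)$.
\end{claim}

By Claims \ref{cl:inside} and \ref{cl:jet}, $\hat h(q_0,x_0)=u_0$. So the balance points of the members of $\Gamma$ are saddle points of $G$, and lie in the interior of $N$. Since $h\le\hat h$, condition (C) shows that for $(q,x)$ near $(q_0,x_0)$, every minimal geodesic $\sigma$ from $q$ to $x$ is close to a member of $\Gamma$. Thus its balance point lies in the interior of $N$.

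If $(q,x)$ is fully regular, this balance point is critical for $G_{q,x}$ by Lemma \ref{lem:minimal}(1). So it is the maximum point of its slice, and \eqref{eq:balance} gives $\hat h(q,x)\le h(q,x)$. Hence $h=\hat h$ at all fully regular pairs in some neighborhood $W$ of $(q_0,x_0)$.

Now take a sequence $(q_j,x_j)\to(q_0,x_0)$, with minimal geodesics $\sigma_j\to\sigma\in\Gamma$. Choose $t_1<t_2<1$ so close to $1$ that $(q_0,\sigma(t))$ lies in $W$ for $t\ge t_1$ and is fully regular for $t_1\le t\le t_2$. For large $j$ the same holds for $(q_j,\sigma_j(t))$, and this pair is regular for all $t\le t_2$. The functions $h(q_j,\sigma_j(t))$ on $[0,t_2]$ and $\hat h(q_j,\sigma_j(t))$ on $[t_1,1]$ agree on the overlap. Together they form a function that satisfies \eqref{eq:main} on $[0,1]$ and equals $\md$ near $0$. By \eqref{eq:tangent}, $\hat h(q_j,x_j)\le\md(1)=h(q_j,x_j)$. This proves the claim.

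\medskip
The proposition follows from Claims \ref{cl:jet} and \ref{cl:equal}.
\end{proof}

\section{Convex functions and global comparison}

Let $M$ and $f$ be as in Theorem \ref{thm:convex}, and write $M_r=\{f\le r\}$. A geodesic with endpoints in $M_r$ lies in $M_r$.

\begin{lem}\label{lem:convexcompact}
Geodesics in $M_r$ whose energies are bounded above have uniformly bounded velocities. In particular (C) holds.
\end{lem}

\begin{proof}
By compactness there are $\eta,c>0$ with $\hess f(v,v)+\eta\langle v,v\rangle\ge c|v|^2$ on $M_r$. Integration by parts gives $\int_0^1t(1-t)(f\circ\sigma)''\le2r$. So $\int_0^1t(1-t)|\sigma'|^2$ is bounded.

By the geodesic equation, $1/|\sigma'|$ is Lipschitz with a constant $C$ that depends only on $r$. If $|\sigma'(t_0)|=A$, then $|\sigma'(t)|\ge(A^{-1}+C|t-t_0|)^{-1}$. The integral above would therefore tend to infinity with $A$, uniformly in $t_0$.
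\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:convex}.}
By Lemma \ref{lem:suffices}, it is enough to exclude an irregular pair $(q_1,x_1)\in\Omega$. Put $r=f(q_1)+f(x_1)+3$. Let $\chi(e)=e$ if $\kappa\le0$, and $\chi(e)=e/(e_\kappa-e)$ if $\kappa>0$. For $\delta>0$ define
\[
w(q,x)=f(q)+f(x)+\delta\,\chi(E(q,x))\qquad\text{on }\Omega\cap(M_r\times M_r).
\]
By Lemma \ref{lem:convexcompact}, $E$ is bounded below here, and the sublevel sets of $w$ are compact. So $w$ attains a minimum $w_0$ on the irregular pairs, say at $(q_0,x_0)$. By symmetry we may assume $f(q_0)\le f(x_0)$. If $\delta$ is small, then $f(x_0)<r$.

Define a smooth function $\psi$ near $x_0$ by
\[
f(q_0)+f(y)+\delta\,\chi\bigl(\mu^{-1}(\psi(y))\bigr)=w_0 .
\]
Hypothesis (1) of Proposition \ref{prop:step} holds by the choice of $w_0$. For a minimal geodesic $\sigma$ from $q_0$ to $x_0$, of energy $e$, put
\[
\omega(t)=f(\sigma(t))+\delta\,\chi(t^2e).
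\]
Since $E(q_0,\sigma(t))\le t^2e$, the pair $(q_0,\sigma(t))$ is regular whenever $\omega(t)<\omega(1)$. Hypothesis (3) holds if $\omega'(1)>0$.

If $e>0$, both inequalities hold, because $f\circ\sigma$ is convex and $f(q_0)\le f(x_0)$. Suppose $e\le0$. The geodesics in $M_r$ of energy $\le0$ that join irregular pairs form a compact family. This family does not depend on $\delta$ and contains no constant geodesic. So there are constants $t_0,c,C>0$, independent of $\delta$, such that $(q_0,\sigma(t))$ is regular for $t\le t_0$ and
\[
(f\circ\sigma)''\ge2c,\qquad|\chi(t^2e)-\chi(e)|\le C(1-t).
\]
Then $\omega(1)-\omega(t)\ge(ct-C\delta)(1-t)$. For $\delta<ct_0/C$, hypotheses (2) and (3) follow.

By Proposition \ref{prop:step}, $(q_0,x_0)$ is regular. This is a contradiction.
\qed

\medskip
\noindent\emph{Proof of Corollary \ref{cor:hadamard}.}
Since $\Rc\le0$, causal geodesics have no conjugate points. In a future one-connected, globally hyperbolic space-time with this property, timelike related points are joined by exactly one timelike geodesic \cite[\S11.3]{bee}. So the time separation $d_a=d(a,\cdot)$ is smooth on $I^+(a)$. Normal Jacobi fields along timelike geodesics have convex norm, which gives
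\[
\hess\,(-d_a)(X,X)\ge\langle X,X\rangle/d_a\qquad\text{for }X\perp\nabla d_a .
\]
Also $\nabla d_a$ lies in the kernel of this Hessian. Hence $d_a$ is concave and $-\log d_a$ is strictly convex. On $D=I^+(a)\cap I^-(b)$, the function $-\log d(a,\cdot)-\log d(\cdot,b)$ is therefore strictly convex, proper and bounded below.

Suppose a geodesic in $I^+(a)$ has its endpoints in $I^+(a')$, where $a\ll a'$. Move $a_s$ from $a$ to $a'$ along a timelike curve. As long as the geodesic lies in $I^+(a_s)$, concavity bounds $d(a_s,\cdot)$ below on it by a positive constant independent of $s$. By continuity, the geodesic lies in $I^+(a')$. The same holds with time reversed.

It follows that a geodesic loop in $D$ based at $q$ lies in $J^+(q)\cap J^-(q)$, and so is constant. Theorem \ref{thm:convex}, applied to $(D,-g)$ with $\kappa=0$, gives the first assertion. If every compact set lies in a diamond, the previous paragraph shows that a geodesic of $M$ with endpoints in $D$ stays in $D$. So $\overline E$ does not depend on $D$, and the last assertion follows.
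\qed

\section{Global hyperbolicity and global comparison}

Let $M$ be as in Theorem \ref{thm:toponogov}. Condition (L) holds by causality. The time separation $d$ is finite and continuous, and it is realized by a geodesic when it is positive \cite{bee}. We use $d$ to construct the functions that play the role of $f$. The first lemma is the classical timelike comparison.

\begin{lem}\label{lem:timelike}
Timelike related pairs are regular.
\end{lem}

\begin{proof}
For $q\ll x$ we have $E(q,x)=-d(q,x)^2$, so $h$ is continuous there. Let $\sigma$ be a maximizing geodesic. Given $X$ and $Y$, let $V$ be the field along $\sigma$ that corresponds to the model Jacobi field with end values $\tilde X,\tilde Y$. For small $X,Y$, the curve $c=\exp V$ is timelike and joins $\exp_qX$ to $\exp_xY$.

Since $\langle V',\sigma'\rangle$ is constant, the speed of $c$ is constant to first order in $(X,Y)$. So its length $L$ satisfies
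\[
E(\exp_qX,\exp_xY)\le-L^2=\int_0^1\langle c',c'\rangle+o(|X|^2+|Y|^2).
\]
The first variation of the integral is the same as in the model. Its second variation is $2I(V)$, which is at most the model value because $\Rc\ge\kappa$. This gives \eqref{eq:jet}.
\end{proof}

Given $q$, choose $p^-\ll q\ll p^+$ with $d(p^-,q)=d(q,p^+)$. Define continuous functions $F^\pm\ge0$ on $M$ by
\[
F^-(x)=-\mu\bigl(-d(p^-,x)^2\bigr),\qquad F^+(x)=-\mu\bigl(-d(x,p^+)^2\bigr).
\]
By Lemma \ref{lem:timelike}, $-F^\pm$ satisfies \eqref{eq:main} where $F^\pm>0$. Elsewhere $0$ is an upper barrier. So $-F^\pm$ is semiconcave, and it satisfies \eqref{eq:main} along every geodesic of energy $\ge0$.

Along a nonconstant future causal geodesic from $q$, the function $F^-$ is convex and nondecreasing. After time $0$ it is strictly greater than $F^-(q)$. The same holds for $F^+$ toward the past.

\begin{lem}\label{lem:ghcompact}
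Let $\sigma_j$ be geodesics with $\sigma_j(0)\to q$ and $\limsup e(\sigma_j)<e_\kappa$. If $F^\pm(\sigma_j(1))$ are bounded, then $\sigma_j$ has a convergent subsequence. In particular (C) holds.
\end{lem}

\begin{proof}
By completeness it suffices to bound $\sigma_j'(0)$. Suppose $|\sigma_j'(0)|\to\infty$. A subsequence of the directions converges to a causal vector at $q$, say future-pointing. Along the complete geodesic it generates, $F^-$ is unbounded. Hence $\max(F^-\circ\sigma_j)\to\infty$.

If $\sigma_j$ is causal, this maximum is attained at $t=1$. If $\sigma_j$ is spacelike, then \eqref{eq:chord}, applied to $-F^-\circ\sigma_j-\md$, bounds the maximum in terms of the end values and the energy bound. In both cases we have a contradiction.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:toponogov}.}
Fix $q$, and call $x\in\Omega_q$ regular if $(q,x)$ is. By Lemma \ref{lem:suffices}, we must show that all points of $\Omega_q$ are regular.

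Choose $b>F^-(q)=F^+(q)$, and put $F=\max(F^-,F^+,b)$. By Lemma \ref{lem:diagonal} and the monotonicity of $F^\pm$, we can take $b$ so small that every point of $J^+(q)\cup J^-(q)$ with $F=b$ is regular. On $\Omega_q$ define
\[
w=\frac{2F+h_q}{2-\kappa h_q}.
\]
Irregular points have $h_q\ge0$ by Lemma \ref{lem:timelike}. On them, an upper bound for $w$ bounds $F$ and keeps $E$ away from $e_\kappa$. So if there are irregular points, Lemma \ref{lem:ghcompact} shows that $w$ attains a minimum $w_0>0$ on them, say at $x_0$.

Put
\[
\psi^\pm=\frac{2(w_0-F^\pm)}{1+\kappa w_0},\qquad\psi^0=\frac{2(w_0-b)}{1+\kappa w_0},\qquad\psi=\min(\psi^-,\psi^+,\psi^0).
\]
Then $\psi$ is semiconcave, $\psi(x_0)=h_q(x_0)$, and $h_q<\psi$ is equivalent to $w<w_0$. So hypothesis (1) of Proposition \ref{prop:step} holds. Let $\sigma$ be a minimal geodesic from $q$ to $x_0$, of energy $e\ge0$. Hypotheses (2) and (3) will follow if we show that
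\begin{equation}\label{eq:margin}
\psi(\sigma(t))-\md(t)\ge c\,(1-t)\qquad\text{on }[0,1],\text{ for some }c>0 .
\end{equation}

Since $-F^\pm$ satisfies \eqref{eq:main} along $\sigma$, we have $(\psi^\pm\circ\sigma)''+\kappa e\,\psi^\pm\circ\sigma\le2e$. Thus
\[
k(t)=\psi^\pm(\sigma(t))-\md(t)-\md(1-t)
\]
satisfies $k''+\kappa ek\le0$. Also $k(1)\ge0$, and $k(0)>0$ because $F^\pm(q)<b\le F(x_0)$. By \eqref{eq:chord} and $\md\ge0$, inequality \eqref{eq:margin} holds for $\psi^\pm$.

For the constant $\psi^0$ we have
\[
\psi^0-\md(t)=\bigl(\psi^0-\psi(x_0)\bigr)+\bigl(\md(1)-\md(t)\bigr).
\]
If $e>0$, the second term is at least $c\,(1-t)$. If $e=0$, then $x_0\in J^+(q)\cup J^-(q)$, so $F(x_0)>b$ and the first term is positive. This proves \eqref{eq:margin}.

By Proposition \ref{prop:step}, $x_0$ is regular. This is a contradiction.
\qed

\section{Positive curvature and geodesic connectedness}

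Let $M$ be as in Theorem \ref{thm:sphere}, and take $\kappa=1$. Put $U_q=1-h_q=\cos\sqrt{E(q,\cdot)}$ on $\Omega_q$, and $U_q=-1$ elsewhere. By Theorem \ref{thm:toponogov}, $U_q$ is continuous, and $\hess U_q+U_q\,g\ge0$ on $\Omega_q$ in the weak sense.

\begin{lem}\label{lem:diameter}
Every point of $M$ is joined to $q$ by a geodesic of energy at most $\pi^2$. The set $\{U_q\le1\}$ is compact, and $\hess U_q+U_q\,g\ge0$ on all of $M$.
\end{lem}

\begin{proof}
Consider the minimal geodesics from $q$ with $0\le e<\pi^2$. By Lemma \ref{lem:minimal}(1), they avoid $I^+(q)\cup I^-(q)$. Their initial velocities are bounded, since otherwise a limit direction would generate a null ray. So the first two assertions will follow once we know that $\Omega_q$ is dense.

Suppose it is not. Then some open coordinate ball $B$ is disjoint from $\overline{\Omega}_q$ and has a point $x\in\partial\Omega_q$ on its boundary. Take $x_j\to x$ in $\Omega_q$, with minimal geodesics of lengths $\rho_j\to\pi$. We may assume that their unit final velocities $v_j$ converge to a vector $v$.

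The unit spacelike vectors $X$ at $x$ with $|\langle X,v\rangle|<1$ form a symmetric, relatively open set. It is nonempty because $n\ge3$. So one such $X$ points into $B$. Choose unit vectors $X_j\to X$ at $x_j$. By \eqref{eq:hinge}, for small $s$,
\[
U_q(\exp_{x_j}sX_j)\ge\cos\rho_j\cos s-\langle v_j,X_j\rangle\sin\rho_j\sin s
\]
as long as the geodesic stays in $\Omega_q$. For large $j$ the right side is bounded away from $-1$, so the geodesic does stay in $\Omega_q$. Hence $\exp_xsX\in\overline\Omega_q$ for all small $s$, a contradiction.

Finally, $-U_q$ is semiconcave on $M$, since a constant is a barrier where $U_q=-1$. The set $\{U_q=-1\}$ lies in the exponential image of the hypersurface $\langle v,v\rangle=\pi^2$, so it has measure zero. Therefore the Hessian inequality holds along almost every geodesic, and by continuity along all.
\end{proof}

Call $x$ \emph{critical} for $U_q$ if $0\in\partial(-U_q)(x)$. In that case \eqref{eq:tangent}, applied along a minimal geodesic from $x$, gives
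\begin{equation}\label{eq:critical}
U_q(y)\ge U_q(x)\,U_x(y)\qquad\text{for all }y\in M .
\end{equation}
Geodesics of energy $\pi^2$ are included by continuity.

\medskip
\noindent\emph{Proof of Theorem \ref{thm:sphere}.}
Part (1) is contained in Lemma \ref{lem:diameter}. For (2), choose $p$ so that $U_p$ takes a negative value. Let $q$ be a minimum point of $U_p$, with value $c<0$. The first claim follows Grove and Shiohama \cite{gs}.

\setcounter{claim}{0}
\begin{claim}\label{cl:nocrit}
$U_q$ has no critical point with $0\le U_q<1$.
\end{claim}

The point $q$ is critical for $U_p$, so $U_p\ge c\,U_q$ by \eqref{eq:critical}. If $x$ is critical for $U_q$ and $U_q(x)\ge0$, then
\[
c=U_q(p)\ge U_q(x)\,U_p(x)\ge c\,U_q(x)^2 .
\]
Hence $U_q(x)\ge1$.

\begin{claim}\label{cl:graph}
For $0<a<1$, the inclusion of $\{U_q\le a\}$ in $M$ factors up to homotopy through a graph.
\end{claim}

Choose $a<a'<a''<1$. By Claim \ref{cl:nocrit} and compactness, there is $\beta>0$ such that no critical point has $-3\beta\le U_q\le a''$.

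Choose compactly supported vector fields $V_1,\dots,V_m$ that span the tangent spaces over $\{U_q\le1\}$. Let $\Psi_\tau$ be the time-one flow of $\sum\tau_iV_i$. Average the functions $U_q\circ\Psi_\tau$ against a smooth probability density concentrated near $\tau=0$. The result $\tilde U$ is uniformly close to $U_q$ and is smooth near $\{U_q\le1\}$.

As $\tau\to0$, the maps $\Psi_\tau$ tend to the identity in $C^2$. Since $U_q$ is locally Lipschitz, we have $\hess\tilde U+\tilde Ug\ge-\eta\,|\cdot|^2$ on $\{U_q\le1\}$, with $\eta$ as small as we please. By upper semicontinuity of supergradients, $\tilde U$ has no critical point with $-2\beta\le\tilde U\le a'$.

After a $C^2$-small perturbation, $\tilde U$ is a Morse function on the compact set $\{\tilde U\le a'\}$, and all its critical values there are below $-\beta$. At each critical point, the Hessian is then positive definite on a spacelike hyperplane. So all indices are $0$ or $1$. Hence $\{\tilde U\le a'\}$, which contains $\{U_q\le a\}$, has the homotopy type of a graph.

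\medskip
There is a smooth spacelike Cauchy hypersurface $S$ through $q$, and $M$ is diffeomorphic to $\R\times S$ \cite{bs}. Since $S$ is acausal, $U_q<1$ on $S\setminus\{q\}$. So $S$ is compact by Lemma \ref{lem:diameter}. Let $S_0$ be the complement in $S$ of an open ball about $q$. By Claim \ref{cl:graph}, the inclusion $S_0\to S$ factors up to homotopy through a graph.

As $\dim S\ge3$, this inclusion is an isomorphism on fundamental groups. It is onto on homology in degrees below $\dim S$, with any coefficients. Hence $\pi_1(S)$ is free, and $H_j(S)=0$ for $2\le j<\dim S$. Poincar\'e duality gives $H^1(S;\mathbf Z/2)=0$, so $\pi_1(S)$ is trivial. Thus $S$ is a homotopy sphere, and it is homeomorphic to $S^{n-1}$ by the Poincar\'e conjecture. All Cauchy hypersurfaces of $M$ are homeomorphic to $S$.
\qed

\appendix
\section{The role of the hypotheses}

Completeness cannot be omitted from Theorem \ref{thm:toponogov}, as the flat space-time $I^+(0)\cup I^+(v)$ shows. Here the two cones are taken in the Minkowski plane, with $v$ spacelike. This space-time is globally hyperbolic but not geodesically connected. Global hyperbolicity cannot be omitted either: on a flat cylinder with closed timelike curves, $E=-\infty$. For $\kappa>0$ the restriction to $\Omega$ is necessary, since de Sitter space is not geodesically connected.

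If $N$ is a compact Riemannian manifold with sectional curvature at least $1$, then $-dt^2+g_N$ satisfies the hypotheses of Theorem \ref{thm:sphere}, and $E=d_N^2-(\Delta t)^2$. The round sphere shows that the constant in part (1) is sharp. The round projective space shows that the constant in part (2) is sharp. Now take $N$ to be the round projective space and use the metric $-dt^2+\cosh^2t\,g_N$. This is a quotient of de Sitter space. At late times it contains pairs of points with $E$ arbitrarily close to $\pi^2$, and pairs joined by no geodesic. So both parts of Theorem \ref{thm:sphere} fail when null rays are allowed.

The universal cover of two-dimensional de Sitter space is complete, globally hyperbolic and future one-connected, and it satisfies $\Rc\le0$. It is not geodesically connected. So Corollary \ref{cor:hadamard} does not extend beyond diamonds in general. One part of the Riemannian Cartan--Hadamard theorem is left open here. We do not know whether a complete, simply connected space-time with $\Rc\le0$ must be contractible.

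\begin{thebibliography}{99}

\bibitem{ab} S. B. Alexander and R. L. Bishop, \emph{Lorentz and semi-Riemannian spaces with Alexandrov curvature bounds}, Comm. Anal. Geom. 16 (2008), 251--282.

\bibitem{ak} S. B. Alexander and W. A. Karr, \emph{Convex functions and geodesic connectedness of space-times}, arXiv:1510.04228.

\bibitem{ak2} S. B. Alexander and W. A. Karr, \emph{Space-time convex functions and sectional curvature}, in Lorentzian Geometry and Related Topics, Springer, 2017.

\bibitem{ah} L. Andersson and R. Howard, \emph{Comparison and rigidity theorems in semi-Riemannian geometry}, Comm. Anal. Geom. 6 (1998), 819--877.

\bibitem{bee} J. K. Beem, P. E. Ehrlich and K. L. Easley, \emph{Global Lorentzian Geometry}, 2nd ed., Marcel Dekker, 1996.

\bibitem{bfm} V. Benci, D. Fortunato and A. Masiello, \emph{On the geodesic connectedness of Lorentzian manifolds}, Math. Z. 217 (1994), 73--93.

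\bibitem{bhnr} T. Beran, J. Harvey, L. Napper and F. Rott, \emph{A Toponogov globalisation result for Lorentzian length spaces}, arXiv:2309.12733.

\bibitem{bnr} T. Beran, L. Napper and F. Rott, \emph{Alexandrov's patchwork and the Bonnet--Myers theorem for Lorentzian length spaces}, arXiv:2302.11615.

\bibitem{bs} A. N. Bernal and M. S\'anchez, \emph{Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes}, Comm. Math. Phys. 257 (2005), 43--50.

\bibitem{bernard} P. Bernard, \emph{Semi-concave singularities and the Hamilton--Jacobi equation}, Regul. Chaotic Dyn. 18 (2013), 674--685.

\bibitem{bgp} Yu. Burago, M. Gromov and G. Perelman, \emph{A. D. Alexandrov spaces with curvature bounded below}, Russian Math. Surveys 47 (1992), 1--58.

\bibitem{cs} P. Cannarsa and C. Sinestrari, \emph{Semiconcave Functions, Hamilton--Jacobi Equations, and Optimal Control}, Birkh\"auser, 2004.

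\bibitem{chaperon} M. Chaperon, \emph{Lois de conservation et g\'eom\'etrie symplectique}, C. R. Acad. Sci. Paris S\'er. I Math. 312 (1991), 345--348.

\bibitem{eg} D. Er\"os and S. Gieger, \emph{A synthetic Lorentzian Cartan--Hadamard theorem}, arXiv:2506.22197.

\bibitem{gi} G. W. Gibbons and A. Ishibashi, \emph{Convex functions and spacetime geometry}, Classical Quantum Gravity 18 (2001), 4607--4627.

\bibitem{gs} K. Grove and K. Shiohama, \emph{A generalized sphere theorem}, Ann. of Math. 106 (1977), 201--211.

\bibitem{harris} S. G. Harris, \emph{A triangle comparison theorem for Lorentz manifolds}, Indiana Univ. Math. J. 31 (1982), 289--308.

\bibitem{ks} M. Kunzinger and C. S\"amann, \emph{Lorentzian length spaces}, Ann. Global Anal. Geom. 54 (2018), 399--447.

\bibitem{oneill} B. O'Neill, \emph{Semi-Riemannian Geometry with Applications to Relativity}, Academic Press, 1983.

\bibitem{wei} Q. Wei, \emph{Viscosity solution of the Hamilton--Jacobi equation by a limiting minimax method}, Nonlinearity 27 (2014), 17--41.

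\end{thebibliography}

\end{document}
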